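\documentclass[article]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\nh}{\hat{\mathbf n}}

\begin{document}
\begin{frontmatter}
\title{Spinors and Scalars in curved spacetime: dark energy polarizes the relic neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimension 5 coupling $\lambda$ between the gradient of a dark energy scalar $\varphi$ and the left-handed neutrino current in curved spacetime. Its Aharonov-Bohm-like phase has been proposed as an oscillation signal. We prove that finite energy resolution erases this phase on astrophysical baselines, and show that a second, non-Abelian, phase survives: the operator precesses the neutrino spin and locks the helicity to the rest frame of dark energy. Together with gravitational deflection, this polarizes the cosmic background of Dirac neutrinos. We obtain the induced polarization in closed form, to all orders in $\lambda$ and first order in cosmological perturbations. It is fixed by the bulk flow of matter in spheres centered on us. For a mass of $0.05$~eV and the measured flow it saturates at about $8\%$, and it is already of this order for $|\lambda\dot\varphi|\simeq8\times10^{-40}$~GeV. This threshold lies more than eight orders of magnitude below the best forecast for flavor measurements, and it also applies to flavor-universal couplings, which oscillations cannot see. The signal is an asymmetry in capture on polarized tritium, although the exposure needed is far beyond planned experiments.
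\end{abstract}
\end{frontmatter}

\section{Introduction}

Cosmic acceleration was discovered with supernovae~\cite{Riess,Perlmutter} and is now established by independent probes, including the cosmic microwave background (CMB)~\cite{Planck}. Whether its cause, Dark Energy (DE), evolves in time is still unsettled, and recent baryon acoustic oscillation data have given the question new weight~\cite{DESI}. The simplest evolving candidate is a rolling scalar field~\cite{Ratra}. Such a field can couple to matter through its gradient without spoiling the flatness of its potential~\cite{Carroll}.

A gradient coupling to neutrinos is the basis of the DE$_\nu$ model~\cite{Simpson}. Khalifeh and Jimenez~\cite{KJ} analyzed this dimension 5 operator in curved spacetime with the WKB method (see also Ref.~\cite{KJ2}). They found that trajectories are unaffected, while each flavor acquires an Aharonov-Bohm-like phase. Setting this phase to $\pi$ over $50$~kpc, they argued that oscillation experiments could detect the interaction. In terms of the coupling $\lambda$ defined below, their estimate corresponds to $\lambda\dot\varphi\simeq4\times10^{-37}$~GeV.

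Studies that average over the oscillations~\cite{Ando,Klop} reach much less far, because the interaction must then compete with $\Delta m^2/2E$. Ref.~\cite{Klop} forecasts $10^{-27}$~GeV for IceCube and $10^{-30}$~GeV for ultra-high-energy detectors. IceCube has since searched for such a term~\cite{IceCube}, and the best forecast we know of is $4\times10^{-31}$~GeV~\cite{Mir}. None of these tests applies to a flavor-universal coupling, which is the one of the original DE$_\nu$ model.

The mass splitting can be avoided by using two states that are exactly degenerate, namely the two spin states of one mass eigenstate. The ingredients are known separately. An axial background precesses a Dirac spin~\cite{Audretsch}, which motivates laboratory searches for DE with ordinary matter~\cite{Flambaum,Graham} and studies of spin-dependent oscillations~\cite{Serao}. Gravity misaligns the spin and momentum of a slow neutrino~\cite{Duda,BaymPeng}. A polarized tritium target measures the mean spin of the cosmic neutrino background (C$\nu$B)~\cite{Lisanti}, which has been discussed as a probe of magnetic moments~\cite{Lisanti,Galactic}. To our knowledge, the joint effect of DE and gravity on the C$\nu$B spin has not been calculated.

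Our aim is to calculate it. The main result, Eq.~\eqref{eq:main}, gives the polarization induced by DE in terms of the bulk flow measured in peculiar velocity surveys. It is a cosmological analogue of the Edelstein effect~\cite{Edelstein}, in which a spin-orbit coupling turns a drift of electrons into a spin polarization. For a mass of $0.05$~eV the effect becomes large at a coupling 500 times smaller than the estimate of Ref.~\cite{KJ}, and $5\times10^8$ times smaller than the forecast of Ref.~\cite{Mir}.

The paper is organized as follows. We set up the model in \S~\ref{sec:general}. In \S~\ref{sec:dim5} we solve the Dirac equation in the WKB expansion and bound what oscillations can see. We derive the polarization of the C$\nu$B and its laboratory signature in \S~\ref{sec:cnb}, and conclude in \S~\ref{sec:summary}. Two appendices contain the remaining proofs. We take $\hbar=c=1$, signature $(-+++)$ and $\{\gamma^\mu,\gamma^\nu\}=-2g^{\mu\nu}$.

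\section{General Framework}
\label{sec:general}

Let $\psi$ be a column of three Dirac neutrino fields, with mass matrix $M=\text{diag}(m_1,m_2,m_3)$ and distinct masses. The action is
\begin{align}
S=\int d^4x\sqrt{-g}\bigg[&\frac{R}{16\pi G_N}-\frac12\partial_\mu\varphi\,\partial^\mu\varphi-V(\varphi)\nonumber\\
&+\bar\psi\big(i\gamma^\mu\mathcal D_\mu-M\big)\psi+\partial_\mu\varphi\,\bar\psi\gamma^\mu\Lambda\mathcal P_L\psi\bigg],
\label{eq:action}
\end{align}
where $\mathcal D_\mu$ is the spinor covariant derivative, $\mathcal P_L=(1-\gamma^5)/2$, and $\Lambda$ is any Hermitian matrix with dimensions of inverse mass. The oscillation analysis of Ref.~\cite{KJ} is the two-flavor case with $\Lambda=\frac12\text{diag}(\lambda_e,\lambda_\mu)$ in the flavor basis. When we follow one mass eigenstate we write
\begin{equation}
m=m_i,\qquad \lambda=\Lambda_{ii}.
\end{equation}
The Dirac equation is
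\begin{equation}
\big(i\hbar\slashed{\mathcal D}-M+\hbar\Lambda\,\slashed\partial\varphi\,\mathcal P_L\big)\psi=0,
\label{eq:dirac}
\end{equation}
where $\hbar$ has been restored to count orders. We count the interaction at order $\hbar$ because it is tiny compared with the mass and momentum. Its effect accumulated along the path will be kept to all orders.

We treat $\varphi$ as a given field. The back-reaction of relic neutrinos of density $n_\nu$ is controlled by $\lambda n_\nu/\dot\varphi$, which is about $10^{-31}$ at the threshold found below.

\section{Dimension 5 operator: Chiral derivative coupling}
\label{sec:dim5}

We insert $\psi=e^{iS(x)/\hbar}(\psi_0+\hbar\psi_1+\dots)$ in~\eqref{eq:dirac} and define $p_\mu=\partial_\mu S$. The first two orders are
\begin{equation}
(\slashed p+M)\psi_0=0,\qquad
(\slashed p+M)\psi_1=i\slashed{\mathcal D}\psi_0+\Lambda\,\slashed\partial\varphi\,\mathcal P_L\psi_0.
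\label{eq:orders}
\end{equation}

\subsection{Solution at 0${}^{\text{th}}$ order in WKB expansion}

The first equation selects one mass eigenstate, with $p^2=-m^2$. Its 4-velocity $u^\mu=p^\mu/m$ satisfies
\begin{equation}
\slashed u\psi_0=-\psi_0,\qquad \nabla_{[\mu}u_{\nu]}=0,\qquad u^\nu\nabla_\nu u^\mu=0.
\label{eq:zeroth}
\end{equation}
The trajectories are geodesics, as in Ref.~\cite{KJ}. In particular, the phase space distribution of the neutrinos does not depend on $\Lambda$.

\subsection{Solution at 1${}^{\text{st}}$ order in WKB expansion}

For $j\neq i$ the matrix $\slashed p+m_j$ is invertible, so the second equation in~\eqref{eq:orders} determines the $j$ component of $\psi_1$. This admixture is negligible when $E\|\Lambda\||\partial\varphi|\ll|m_j^2-m_i^2|$, which we assume. The $i$ component has a solution only if its right-hand side is annihilated by $1-\slashed u$. From~\eqref{eq:zeroth} and the Clifford algebra,
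\begin{equation}
-\slashed u\slashed{\mathcal D}\psi_0=2u^\mu\mathcal D_\mu\psi_0+\gamma^\mu\slashed u\,\mathcal D_\mu\psi_0
=2u^\mu\mathcal D_\mu\psi_0-\slashed{\mathcal D}\psi_0+\theta\psi_0,
\end{equation}
with $\theta=\nabla_\mu u^\mu$. The condition is therefore
\begin{equation}
i\big(2u^\mu\mathcal D_\mu+\theta\big)\psi_0+\lambda(1-\slashed u)\,\slashed\partial\varphi\,\mathcal P_L\psi_0=0.
\label{eq:transport}
\end{equation}

Choose a tetrad that is parallel transported along the geodesic and has $u$ as its time leg. Let a prime denote $d/d\tau$, and let $\mathbf b$ be the spatial gradient of $\varphi$ in this frame. In the Dirac representation $\psi_0=\varrho\,(\xi,0)^T$, where we fix $\varrho'=-\theta\varrho/2$. Then $1-\slashed u=1+\gamma^0$ and $\mathcal P_L\psi_0=\frac12\varrho\,(\xi,-\xi)^T$, so that~\eqref{eq:transport} becomes $i\xi'=\frac\lambda2(\boldsymbol\sigma\cdot\mathbf b-\varphi')\xi$. Its solution is
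\begin{equation}
\xi(\tau)=e^{i\lambda[\varphi(\tau)-\varphi(0)]/2}\;\mathcal T\exp\bigg(-\frac{i\lambda}{2}\int_0^\tau\boldsymbol\sigma\cdot\mathbf b\,d\tau\bigg)\xi(0),
\label{eq:holonomy}
\end{equation}
where $\mathcal T$ denotes time ordering. The first factor is a phase of the kind found in Ref.~\cite{KJ}. The second is an SU(2) rotation, under which the unit spin vector $\mathbf s=\xi^\dagger\boldsymbol\sigma\xi$ obeys\footnote{If the right-handed current also couples, with matrix $\Lambda_R$, then $\lambda$ in~\eqref{eq:precession} becomes $(\Lambda-\Lambda_R)_{ii}$. The first order calculation of Ref.~\cite{KJ} uses the vector current, $\Lambda_R=\Lambda$, which is why it finds no effect.}
\begin{equation}
\mathbf s'=\lambda\,\mathbf b\times\mathbf s.
\label{eq:precession}
\end{equation}
This has the same form as the precession caused by axial torsion~\cite{Audretsch}. Note that it contains no mass splitting.

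\subsection{Helicity locking in a general spacetime}
\label{sec:lock}

A timelike $\partial_\mu\varphi$ defines the rest frame of DE. Write $\mathbf b=b\,\mathbf e_\varphi$, where the unit vector $\mathbf e_\varphi$ points along the motion of the neutrino relative to that frame. Then $\mathbf s\cdot\mathbf e_\varphi$ is the helicity in the DE frame. Gravity turns $\mathbf e_\varphi$, and~\eqref{eq:precession} makes the spin follow it.

To quantify this we use one step of adiabatic iteration~\cite{Berry}. On an interval where $b\neq0$, define
\begin{equation}
\boldsymbol\eta=\frac{\mathbf e_\varphi\times\mathbf e_\varphi'}{\lambda b},\qquad \mathbf d=\mathbf s+\mathbf e_\varphi-\boldsymbol\eta.
\end{equation}
Since $\lambda\mathbf b\times(\mathbf e_\varphi-\boldsymbol\eta)=\mathbf e_\varphi'$, we have $\mathbf d'=\lambda\mathbf b\times\mathbf d-\boldsymbol\eta'$. The first term preserves the length of $\mathbf d$, and so
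\begin{equation}
|\mathbf s+\mathbf e_\varphi|_{\tau_2}\le|\mathbf s+\mathbf e_\varphi|_{\tau_1}+|\boldsymbol\eta(\tau_1)|+|\boldsymbol\eta(\tau_2)|+\int_{\tau_1}^{\tau_2}|\boldsymbol\eta'|\,d\tau.
\label{eq:lock}
\end{equation}
The probability of positive helicity is $|\mathbf s+\mathbf e_\varphi|^2/4$. For a neutrino that starts with negative helicity it is thus $\mathcal O(\lambda^{-2})$, however large the deflection. We refer to this as helicity locking.

\subsection{Phenomenology of the phase: Effect on Neutrino Oscillations}
\label{sec:osc}

Before using the spin, let us determine what flavor can reveal. Along a null geodesic the flavor amplitudes obey~\cite{Cardall,KJ}
\begin{equation}
i\frac{d\nu}{d\ell}=\big[\omega M^2-\Lambda\varphi_\ell\big]\nu,\qquad \omega=\frac1{2E},\qquad \varphi_\ell=\frac{d\varphi}{d\ell}.
\label{eq:osc}
\end{equation}
Here $E$ is the detected energy and $\ell\in[0,L]$ is the affine parameter, normalized to time at the detector. A detector measures the probability $\bar P_{\alpha\beta}$ averaged with a resolution function $W(\omega)\ge0$. We take $W$ smooth, of unit integral and compact support, and zero for $E>E_{\max}$. Let $\Delta_{\min}$ and $\Delta_{\max}$ be the smallest and largest mass-squared splittings, and define
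\begin{equation}
\mathcal V=|\varphi_\ell(0)|+|\varphi_\ell(L)|+\int_0^L\bigg|\frac{d\varphi_\ell}{d\ell}\bigg|d\ell,\qquad
x=\frac{2E_{\max}\|\Lambda\|\mathcal V}{\Delta_{\min}}.
\end{equation}
We prove in~\ref{app:osc} that, for $x<1$ and with $U$ the vacuum mixing matrix,
\begin{equation}
\bigg|\bar P_{\alpha\beta}-\sum_i|U_{\alpha i}|^2|U_{\beta i}|^2\bigg|
\le\bigg(1+\frac{2\Delta_{\max}}{\Delta_{\min}}\bigg)\frac{x}{1-x}+\frac{1}{L\Delta_{\min}}\int\bigg|\frac{dW}{d\omega}\bigg|d\omega.
\label{eq:oscbound}
\end{equation}

The last term is the usual remainder of averaging, and it vanishes for long baselines. The first term does not involve the accumulated phase $\Lambda\Delta\varphi$ at all. For $\|\Lambda\|\dot\varphi=\pi/(50~\text{kpc})$ and $E_{\max}=1$~PeV it equals $1.5\times10^{-6}$. The phase of order $\pi$ in Ref.~\cite{KJ} is therefore not visible in oscillations. Eq.~\eqref{eq:oscbound} confirms, for any spacetime and field profile, the scale $\Delta m^2/E$ used in Refs.~\cite{Ando,Klop,Mir}. To go below that scale we need the second factor in~\eqref{eq:holonomy}.

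\section{Phenomenology of the precession: Effect on Relic Neutrinos}
\label{sec:cnb}

Relic Dirac neutrinos decouple with negative helicity. Each mass eigenstate has the distribution $f(y)=1/(e^y+1)$, where $y=q/T$, $q$ is the comoving momentum and $T=1.68\times10^{-4}$~eV. In an exactly homogeneous universe the spin stays parallel to $\mathbf b$ and nothing happens. The effect we are after requires inhomogeneities.

\subsection{Solution in a perturbed FRW universe}

We work to first order in the perturbations of
\begin{equation}
ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2,\qquad \varphi=\varphi(t)+\delta\varphi,
\end{equation}
with $a(t_0)=1$ today. The neutrino speed $v$ is arbitrary for now, and $q=am\gamma v$.

Let $N^\mu$ be the 4-velocity of observers at fixed $\mathbf x$. They have no shear or vorticity, and their acceleration is $\nabla\Phi/a$. If the neutrino moves in the direction $n^\mu$ relative to them, its helicity axis is $e^\mu=\gamma(vN^\mu+n^\mu)$, and $N^\mu=\gamma(u^\mu-ve^\mu)$. We differentiate this relation along the geodesic and project orthogonally to $N$ and $n$. The left side gives $\gamma\nabla_\perp\Phi/a$, and the right side gives $-\gamma v\,\mathbf e'$. With $dt=\gamma\,d\tau$,
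\begin{equation}
\dot{\mathbf e}=-\frac mq\nabla_\perp\Phi,
\label{eq:edot}
\end{equation}
in agreement with Eq.~(4) of Ref.~\cite{BaymPeng}.

From now on we refer $\mathbf s$ to the axes of these observers by a pure boost, so that $\mathbf e$ is identified with the direction of motion $\nh$. The gradient in the neutrino frame is $\mathbf b=\gamma v\dot\varphi\,\nh+\nabla_\perp\delta\varphi/a$, omitting a perturbation along $\nh$ that matters only at second order. Writing $\mathbf s=-\nh+\mathbf s_\perp$, Eqs.~\eqref{eq:precession} and~\eqref{eq:edot} give
\begin{equation}
\dot{\mathbf s}_\perp=\lambda\dot\varphi v\;\nh\times\mathbf s_\perp-\frac mq\nabla_\perp\Phi+\frac mq\lambda v\;\nh\times\nabla\delta\varphi.
\end{equation}
For a neutrino that arrives at the origin today, define the comoving distance and the precession angle since time $t$,
\begin{equation}
r(t)=\int_t^{t_0}\frac{v}{a}\,d\tilde t,\qquad \chi(t)=\lambda\int_t^{t_0}\dot\varphi\,v\,d\tilde t.
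\end{equation}
With $\mathbf s_\perp=0$ at decoupling, the solution is\footnote{For $\lambda=0$ this is the fractional velocity kick, of order $0.1$ for $m=0.05$~eV. It is much larger than the r.m.s.\ angle estimated in Ref.~\cite{BaymPeng}. The variance integral there, their Eq.~(24), has a weight $1/v$ at small $v$, whereas converting both time integrals to path length gives $1/v^3$. Our calculation uses only the local equation~\eqref{eq:edot}, on which we agree.}
\begin{equation}
\mathbf s_\perp(t_0)=\frac mq\int^{t_0}dt\,\big(\cos\chi+\sin\chi\;\nh\times\big)\Big[-\nabla_\perp\Phi+\lambda v\;\nh\times\nabla\delta\varphi\Big]_{\mathbf x=-r(t)\nh}.
\label{eq:sperp}
\end{equation}

\subsection{Polarization and bulk flow}

The polarization $\mathbf P$ is the mean of $\mathbf s$ over the neutrinos at our position. We want its change $\Delta\mathbf P=\mathbf P(\lambda)-\mathbf P(0)$. Since the distribution does not depend on $\lambda$, the term $-\nh$ cancels in this difference. The term $\mathbf s_\perp$ is already of first order, so it can be averaged with the isotropic distribution.

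For any smooth function $\Psi$ we show in~\ref{app:sphere} that
\begin{equation}
\big\langle\nabla_\perp\Psi(-r\nh)\big\rangle=\frac23\,\overline{\nabla\Psi},\qquad
\big\langle\nh\times\nabla\Psi(-r\nh)\big\rangle=0,
\label{eq:sphere}
\end{equation}
where brackets average over $\nh$ and the bar is the volume average over the ball of radius $r$. Hence, at fixed $q$,
\begin{equation}
\Delta\mathbf P(q)=\frac{2m}{3q}\int^{t_0}dt\,\Big[(1-\cos\chi)\,\overline{\nabla\Phi}-\lambda v\sin\chi\;\overline{\nabla\delta\varphi}\Big].
\end{equation}

Both terms can be expressed through velocities. Cold matter obeys $\partial_t(a\mathbf v_m)=-\nabla\Phi$, and the velocity of the DE frame is $\mathbf v_\varphi=-\nabla\delta\varphi/(a\dot\varphi)$. Their volume averages are the top-hat bulk flows $\mathbf B_m(r,t)$ and $\mathbf B_\varphi(r,t)$. We use $\dot\chi=-\lambda\dot\varphi v$ and integrate the second term by parts. The boundary terms vanish, because $\chi(t_0)=0$ and $a\mathbf B_\varphi\to0$ at early times. This gives
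\begin{equation}
\Delta\mathbf P(q)=-\frac{2m}{3q}\int^{t_0}dt\,(1-\cos\chi)\bigg[\frac{\partial(a\mathbf B_m)}{\partial t}-\frac{d(a\mathbf B_\varphi)}{dt}\bigg]_{r=r(t)},
\label{eq:general}
\end{equation}
where $\partial/\partial t$ is at fixed $r$ and $d/dt$ follows $r(t)$. This holds for any mass, coupling and background history.

A light canonical scalar hardly falls into potential wells. Its perturbed Klein-Gordon equation gives $\delta\varphi\sim H\dot\varphi\Phi/(H^2+k^2/a^2)$, so $|\mathbf v_\varphi|\lesssim|\Phi|\sim10^{-5}$, compared with $|\mathbf v_m|\sim10^{-3}$. We therefore drop $\mathbf B_\varphi$. For the growing mode of matter, with growth factor $D(t)$,
\begin{equation}
a\mathbf B_m(r,t)=G(t)\,\mathbf B(r),\qquad G(t)=\frac{a^2\dot D}{\dot D(t_0)},
\end{equation}
where $\mathbf B(r)$ is the bulk flow today and $G$ rises from 0 to 1. Averaging over momenta with $\int y^2f\,dy=\frac32\zeta(3)$, we arrive at
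\begin{equation}
\boxed{\;\Delta\mathbf P=-\mathcal C\,\frac mT\int_0^1dG\int_0^\infty dy\;w(y)\,(1-\cos\chi)\,\mathbf B(r)\;}
\label{eq:main}
\end{equation}
with
\begin{equation}
\mathcal C=\frac{\pi^2}{27\zeta(3)}=0.304,\qquad w(y)=\frac{12}{\pi^2}\frac{y}{e^y+1}.
\end{equation}
The measure $w\,dy\,dG$ is positive and normalized, and $1-\cos\chi\ge0$. DE therefore always polarizes the neutrinos against a weighted average of the bulk flow, whatever the sign of $\lambda\dot\varphi$.

We now take the neutrinos to be non-relativistic. For $m=0.05$~eV this holds at $z\lesssim30$, and earlier times carry less than $1\%$ of the weight $dG$. Then
\begin{equation}
r=y\,\frac Tm\int_t^{t_0}\frac{d\tilde t}{a^2},\qquad \chi=y\,\kappa(t),\qquad \kappa(t)=\frac{\lambda T}{m}\int_t^{t_0}\frac{\dot\varphi}{a}\,d\tilde t.
\label{eq:NR}
\end{equation}
If the field rolls monotonically, $\kappa\neq0$ for $t<t_0$. By the Riemann-Lebesgue lemma the cosine in~\eqref{eq:main} then drops out at large $|\lambda|$, and the signal saturates at
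\begin{equation}
\Delta\mathbf P_\infty=-\mathcal C\,\frac mT\int dG\int dy\;w\,\mathbf B(r).
\label{eq:plateau}
\end{equation}
This value depends on neither $\lambda$ nor the scalar potential.

The mean radius probed can be found exactly. Integration by parts gives $\int dG\int_t^{t_0}d\tilde t/a^2=\int G\,dt/a^2=1/(f_gH_0)$, where $f_g=d\ln D/d\ln a$ today. With $\int yw\,dy=18\zeta(3)/\pi^2$,
\begin{equation}
\bar r=\frac{18\zeta(3)}{\pi^2}\frac{T}{mf_gH_0}\simeq42\,h^{-1}\text{Mpc}\;\bigg(\frac{0.05~\text{eV}}{m}\bigg).
\end{equation}
Here and below, numerical values use an expansion history close to $\Lambda$CDM, with $\Omega_m=0.31$, $f_g=0.525$ and $H_0=1.44\times10^{-33}$~eV. By Markov's inequality, more than $70\%$ of the weight lies inside $150\,h^{-1}$Mpc when $m=0.05$~eV.

The bulk flow is measured on these scales. The Cosmicflows-2 reconstruction~\cite{Hoffman} gives $250\pm21$, $270\pm23$ and $239\pm38$~km/s at $50$, $100$ and $150\,h^{-1}$Mpc. Approximating it by a constant vector, we estimate
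\begin{equation}
|\Delta\mathbf P_\infty|\simeq0.076\;\bigg(\frac{m}{0.05~\text{eV}}\bigg)\bigg(\frac{|\mathbf B|}{250~\text{km/s}}\bigg).
\label{eq:size}
\end{equation}

\subsection{Reversal of the polarization}

To interpret a measurement we also need $\mathbf P(0)$. By Liouville's theorem, the local distribution of non-relativistic neutrinos is $f(|\mathbf q-\delta\mathbf q|/T)$, with $\delta\mathbf q=m\int dG\,\mathbf v_m(-r\nh,t_0)$. We neglect the primordial anisotropy, of order $10^{-5}$. In the saturated limit $\mathbf s_\perp$ averages to zero and $\mathbf P$ is the mean of $-\nh$. Using $\langle\nh\,(\nh\cdot\mathbf v_m)\rangle=\frac13\partial_r(r\mathbf B)$, from~\ref{app:sphere}, we get
\begin{equation}
\mathbf P(\infty)=-\frac{2m}{9\zeta(3)T}\int dG\int dy\;y^2|f_y|\;\partial_r(r\mathbf B),
\label{eq:Pinf}
\end{equation}
where $f_y=df/dy$. We subtract~\eqref{eq:plateau} and integrate by parts in $y$, noting that $y\partial_y=r\partial_r$. The result is
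\begin{equation}
\mathbf P(0)=-\frac{2m}{9\zeta(3)T}\int dG\int dy\;\big(yf+y^2|f_y|\big)\;r\,\partial_r\mathbf B.
\label{eq:P0}
\end{equation}
This vanishes for a uniform flow, as the equivalence principle requires. The fixed-helicity approximation used for the C$\nu$B dipole (see e.g.\ Ref.~\cite{Future}) corresponds to~\eqref{eq:Pinf} rather than to~\eqref{eq:P0}.

Both weights are positive. Let $B(r)$ be the component of the flow along a fixed direction, and suppose that it decreases with $r$ no faster than $1/r$. Then the components of $\mathbf P$ along that direction satisfy
\begin{equation}
0\le-r\,\partial_rB\le B\quad\Rightarrow\quad P(0)\ge0\ge P(\infty).
\label{eq:sign}
\end{equation}
For such a flow, gravity alone polarizes the neutrinos along it, and the coupling to DE reverses the sign.

\subsection{Threshold in the coupling}

For a uniform flow the momentum integral in~\eqref{eq:main} can be done. Differentiating $\int_0^\infty f\sin(\kappa y)\,dy=1/(2\kappa)-\pi/(2\sinh\pi\kappa)$ with respect to $\kappa$ gives
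\begin{equation}
\mathbf P=-\mathcal C\,\frac mT\,\mathbf B\int_0^1dG\;\mathcal F(\kappa),\qquad
\mathcal F(\kappa)=1+\frac{6}{\pi^2\kappa^2}-\frac{6\cosh\pi\kappa}{\sinh^2\pi\kappa}.
\label{eq:F}
\end{equation}
From $0\le1-\cos\chi\le\chi^2/2$ we have $0\le\mathcal F\le7\pi^2\kappa^2/20$, so the signal starts quadratically. Moreover, $\mathcal F\ge1$ for $|\kappa|\ge1$. Indeed, $\sinh^2X/\cosh X\ge\cosh X-1\ge X^2$ for $X\ge\pi$, because $(\cosh X-1)/X^2$ is increasing and exceeds 1 at $X=\pi$.

Let the field roll monotonically, and let $\Delta\varphi$ be its excursion since a time $t_*$. Because $a\le1$, Eq.~\eqref{eq:NR} gives $|\kappa(t)|\ge|\lambda\Delta\varphi|T/m$ for all $t\le t_*$. It follows that
\begin{equation}
|\lambda\Delta\varphi|\ge\frac mT\quad\Rightarrow\quad|\mathbf P|\ge G(t_*)\,|\Delta\mathbf P_\infty|.
\label{eq:threshold}
\end{equation}
Take $t_*$ at $z=1$, where $G=0.45$ and $t_0-t_*=0.55/H_0$. For $m=0.05$~eV the polarization then exceeds $3\%$ as soon as the mean rolling speed satisfies
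\begin{equation}
|\lambda\dot\varphi|\ge8\times10^{-40}~\text{GeV}.
\label{eq:number}
\end{equation}
An equation of state $w_{\rm DE}=-0.9$ gives $\dot\varphi\simeq1.6\times10^{-6}$~eV$^2$. Eq.~\eqref{eq:number} then corresponds to $1/|\lambda|\simeq2\times10^{15}$~GeV. For $\|\Lambda\|$ of this size and constant $\dot\varphi$, the first term in~\eqref{eq:oscbound} is only $3\times10^{-5}(1+z)$ for a source at redshift $z$, even at 10~EeV.

There is limited room to lower this threshold further. For a homogeneous field, the interaction term in the Dirac Hamiltonian has norm $\|\Lambda\||\dot\varphi|$. It changes any one-particle state by at most $\|\Lambda\|\int|\dot\varphi|\,dt$. Thus~\eqref{eq:threshold} is within a factor $m/T\simeq300$ of the limit for an order unity change in any propagation experiment.

The saturated value for a uniform flow can also be checked without expanding in $\mathbf B$. By~\eqref{eq:lock}, at large $|\lambda|$ a neutrino with unperturbed velocity $\mathbf v$ has its spin along $-(\mathbf v+\mathbf B)$. The angular average of the unit vector along $\mathbf v+\mathbf B$ is $\nabla_{\mathbf B}\langle|\mathbf v+\mathbf B|\rangle$. Its magnitude is $2|\mathbf B|/3v$ for $v>|\mathbf B|$, which is exactly the linear result, and $1-v^2/3|\mathbf B|^2$ otherwise. Using $f\le\frac12$ for the slow neutrinos, the relative error of~\eqref{eq:plateau} is at most $(3/5\pi^2)(m|\mathbf B|/T)^2$. This is $0.4\%$ for the values in~\eqref{eq:size}.

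\subsection{Effect on neutrino capture}

To first order in the neutrino velocity, the capture cross section on tritium with polarization $\mathbf s_{\rm H}$ is~\cite{Lisanti}
\begin{equation}
\sigma_iv\propto|U_{ei}|^2\big[1-\mathbf s\cdot\mathbf v+c_B\,\mathbf s_{\rm H}\cdot(\mathbf v-\mathbf s)\big],\qquad c_B\simeq0.99.
\end{equation}
The boost to the laboratory rotates $\mathbf s$ only at second order in velocities. Let $\mathcal A$ be the asymmetry of the rate under $\mathbf s_{\rm H}\to-\mathbf s_{\rm H}$. To leading order, DE changes it by
\begin{equation}
\Delta\mathcal A=-c_B\,\mathbf s_{\rm H}\cdot\sum_i|U_{ei}|^2\,\Delta\mathbf P_i.
\label{eq:asym}
\end{equation}
For the inverted mass ordering, $\nu_1$ and $\nu_2$ have $m\simeq0.05$~eV and account for $98\%$ of the captures, so~\eqref{eq:size} applies directly. For the minimal normal ordering $\sum_i|U_{ei}|^2m_i\simeq4$~meV, and the signal is an order of magnitude smaller. A Majorana background with equal helicity populations gives no signal, since its spin density matrix is proportional to the identity.

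In an underground laboratory, half of the neutrinos arrive through the Earth. The matter potential~\cite{Wolfenstein} enters the Dirac equation in the same way as $\Lambda\dot\varphi$. By~\eqref{eq:precession}, it rotates the spin about the direction of motion by an angle $\alpha(c)$, where $c$ is the vertical component of $\nh$ and $\alpha=0$ for $c<0$. For a uniform flow, the saturated change in $\mathbf s_\perp$ is $-\mathbf B_\perp/v$. Rotating it and averaging over directions multiplies the vertical component of $\Delta\mathbf P_\infty$ by
\begin{equation}
\frac34\int_{-1}^1(1-c^2)\cos\alpha(c)\,dc=\frac12+\frac{3j_1(\alpha_0)}{2\alpha_0}>0.45.
\end{equation}
The equality is for a uniform Earth, $\alpha=\alpha_0c$, and $j_1$ is the spherical Bessel function. The Earth thus reduces the signal but does not remove it. It also modifies the asymmetry at $\lambda=0$, which would have to be modeled together with~\eqref{eq:P0}.

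A $3\sigma$ measurement needs about $9/\Delta\mathcal A^2$ captures. For the inverted ordering this is $10^3$ to $10^4$ events, depending on the Earth factor and the orientation of the target. The Dirac rate is about four events per year for 100~g of tritium~\cite{Long}, the target mass proposed for PTOLEMY~\cite{Ptolemy}. The exposure required is therefore tens to hundreds of kg\,yr, assuming full polarization and no background.

\section{Discussion and Summary}
\label{sec:summary}

We have followed the dimension 5 neutrino-DE coupling through first order in the WKB expansion, keeping its chiral structure. It produces a phase and a spin rotation. The phase is erased by energy averaging, as bounded in~\eqref{eq:oscbound}. The rotation acts on degenerate states and survives. It changes the polarization of relic Dirac neutrinos by the amount~\eqref{eq:main}, which is determined by the observed bulk flow, and under the condition~\eqref{eq:sign} it reverses the sign of that polarization. This extends the range of couplings that affect a laboratory observable at the percent level down to $|\lambda\dot\varphi|\sim10^{-39}$~GeV, and it includes the flavor-universal case.

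The result has three limitations. First, it requires Dirac neutrinos and a field that is rolling. Second, Eq.~\eqref{eq:main} is of first order in perturbations, and the numbers quoted are estimates for a uniform flow. A precise prediction needs the reconstructed $\mathbf B(r)$ and corrections from non-linear structure, which we have not computed. Third, Eq.~\eqref{eq:number} is the coupling at which the effect becomes large. It is not a limit from data, and unlike the forecasts of Refs.~\cite{Klop,Mir} it refers to a measurement that no planned detector can make. If the relic neutrinos are eventually captured in sufficient numbers, their spin will test this interaction up to scales of $10^{15}$~GeV.

\appendix
\section{Averages over the Sphere}
\label{app:sphere}

Both sides of~\eqref{eq:sphere} can be evaluated at $+r\nh$, by the change $\nh\to-\nh$. Gauss's theorem gives
\begin{equation}
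\overline{\nabla\Psi}=\frac3r\,\big\langle\nh\,\Psi(r\nh)\big\rangle.
\end{equation}
For a constant vector $\mathbf c$, the tangent field $\mathbf c-(\mathbf c\cdot\nh)\nh$ has divergence $-2\,\mathbf c\cdot\nh/r$ on the sphere of radius $r$. Integrating by parts on the sphere,
\begin{equation}
\big\langle\nabla_\perp\Psi\big\rangle=\frac2r\,\big\langle\nh\,\Psi\big\rangle=\frac23\,\overline{\nabla\Psi}.
\end{equation}
The average of $\nh\times\nabla\Psi$ is proportional to the volume integral of $\nabla\times\nabla\Psi$, and so it vanishes. This proves~\eqref{eq:sphere}.

The linear velocity field $\mathbf v_m$ is a gradient. Its average over the surface of the sphere is $\partial_r(r^3\mathbf B)/3r^2=\mathbf B+r\partial_r\mathbf B/3$. Subtracting the transverse part $\frac23\mathbf B$ leaves $\langle\nh\,(\nh\cdot\mathbf v_m)\rangle=\frac13\partial_r(r\mathbf B)$.

\section{Bound on the Averaged Oscillation Probability}
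\label{app:osc}

Let $\mathcal H(\ell)$ be the Hamiltonian in~\eqref{eq:osc}, $\mathcal U(\ell)$ its evolution operator, and $\Pi_i$ the projectors on the vacuum mass eigenstates. We use operator norms and set $\epsilon=x/(1-x)$.

We first bound the transitions between mass eigenstates, using spectral projectors as in the adiabatic theorem~\cite{Kato}. Since $|\varphi_\ell|\le\mathcal V/2$, the eigenvalues of $\omega M^2-s\Lambda\varphi_\ell$ are separated by at least $g=\omega\Delta_{\min}-\|\Lambda\|\mathcal V>0$ for all $0\le s\le1$. First order perturbation theory shows that their projectors $Q_i$ obey $\|dQ_i\|\le\|d\mathcal H\|/g$. At $s=1$ they commute with $\mathcal H$, so $d(\mathcal U^\dagger Q_i\mathcal U)=\mathcal U^\dagger(dQ_i)\,\mathcal U$. We raise $s$ from 0 to 1 at the source, evolve to $\ell$, and lower $s$ to 0 there. The total variation of $s\varphi_\ell$ in these three steps is at most $\mathcal V$, and hence
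\begin{equation}
\big\|\mathcal U(\ell)^\dagger\Pi_i\,\mathcal U(\ell)-\Pi_i\big\|\le\frac{\|\Lambda\|\mathcal V}{g}\le\epsilon,\qquad0\le\ell\le L.
\label{eq:proj}
\end{equation}

Next we bound the interference terms. Let $A=\mathcal U(L)^\dagger\Pi_\beta\,\mathcal U(L)$, where $\Pi_\beta$ projects on the detected flavor. Duhamel's formula gives
\begin{equation}
\partial_\omega A=iL\,[M^2+\mathcal R,A],\qquad \mathcal R=\frac1L\int_0^L\big(\mathcal U^\dagger M^2\mathcal U-M^2\big)d\ell.
\label{eq:duhamel}
\end{equation}
Subtracting the middle eigenvalue from $M^2$ and using~\eqref{eq:proj}, we find $\|\mathcal R\|\le\epsilon\Delta_{\max}$. We multiply~\eqref{eq:duhamel} by $W$ and integrate by parts. In this step $A$ can be replaced by $A-\frac12$, whose norm is $\frac12$. The average $\bar A=\int WA\,d\omega$ therefore satisfies
\begin{equation}
\big\|[M^2,\bar A]\big\|\le\epsilon\Delta_{\max}+\frac1{2L}\int\bigg|\frac{dW}{d\omega}\bigg|d\omega.
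\end{equation}
For $i\neq j$, $|\bar A_{ij}|$ is at most this quantity divided by $\Delta_{\min}$. On the diagonal, $A_{ii}=\text{tr}(\Pi_\beta\,\mathcal U\Pi_i\mathcal U^\dagger)$, so~\eqref{eq:proj} gives $\big|\bar A_{ii}-|U_{\beta i}|^2\big|\le\epsilon$. Finally, $\bar P_{\alpha\beta}=\sum_{ij}U_{\alpha i}\bar A_{ij}U_{\alpha j}^*$, and $\sum_{i\neq j}|U_{\alpha i}||U_{\alpha j}|\le2$ for three flavors. Adding the diagonal and off-diagonal contributions gives~\eqref{eq:oscbound}.

\end{document}
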